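\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gen}{\text{-}\mathrm{Gen}}
\newcommand{\gen}{\text{-}\mathrm{gen}}
\newcommand{\fdmod}{\text{-}\mathrm{fdmod}}
\newcommand{\proj}{\text{-}\mathrm{proj}}
\newcommand{\fdinj}{\text{-}\mathrm{fdinj}}

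\title[Nakayama functor and GL-algebras]{The Nakayama functor and generic modules over GL-algebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an infinite field of any characteristic, we show that the Nakayama functor gives a derived equivalence between the finite length generic modules and the finite-dimensional modules of a polynomial GL-algebra. We also prove that the generic category of every finitely generated GL-domain is locally of finite length, which settles a question left open by Ganapathy.
\end{abstract}

\maketitle

\section{Introduction}

A GL-algebra is a commutative algebra in the category of strict polynomial functors. The basic example is $\Sym(E)$, with $E$ of finite length and $E(0)=0$. Its \emph{generic category} is the Serre quotient of the category of modules by the torsion modules. In characteristic zero, Snowden \cite{snowden} proved that the generic category of $\Sym(E)$ is locally of finite length and described it in terms of finite-dimensional modules. This extends \cite{ss}, where $E(V)=V$, and \cite{nss}, where $E$ is $\Sym^2$ or $\bigwedge^2$ and one obtains the algebraic representations of the infinite orthogonal and symplectic groups.

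Much less is known in positive characteristic. Ganapathy \cite{gan-ax} recently proved finite length for truncated polynomial rings and exterior algebras generated in degree one, by an axiomatic method which assumes that the generic category is locally noetherian. Beyond degree one this cannot be deduced from the module category, since $\Sym(\bigwedge^2)$ is not noetherian in characteristic two \cite{gan-noeth}. He leaves open whether the generic categories of such algebras are nevertheless noetherian, or even artinian, and he notes that the theory is missing even for the infinite classical groups; see \cite[Section 1]{gan-ax}.

We answer this question, over any infinite field and for generators of any degree. Write $A\gen$ for the category of finite length objects in the generic category of $A$, and $A\fdmod$ for the category of finite-dimensional $A$-modules. We prove the following.
\begin{enumerate}
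\item If $A$ is a finitely generated GL-algebra which is a domain, then every finitely generated $A$-module has finite length in the generic category (Theorem \ref{domain}).
\item If $A=\Sym(E)$, then the Nakayama functor induces an equivalence $D^b(A\gen)\simeq D^b(A\fdmod)$ (Theorem \ref{main}).
\item If $A=\Sym(E)$, then the simple objects of $A\gen$ are indexed by partitions, and the layers of its degree filtration are the categories of finite-dimensional modules over the Schur algebras (Theorem \ref{layers}).
\end{enumerate}
Non-reduced algebras, such as the truncated ones in \cite{gan-ax}, are not treated here.

The guiding idea comes from Gan, Li and Xi \cite{glx}. They identify a Serre quotient with a category of finite-dimensional modules by means of the Nakayama functor $\nu$, which matches projectives with finite-dimensional injectives. Their argument needs noetherianity and the injectivity of projectives, and both can fail in our setting. What remains true is that projectives have no extensions by torsion modules, and that they generate the derived category of $A\gen$. This is enough to make every arrow in
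\[
D^b(A\gen) \xleftarrow{\quad T\quad} K^b(A\proj) \xrightarrow{\quad\nu\quad} K^b(A\fdinj) \xrightarrow{\qquad} D^b(A\fdmod)
\]
an equivalence, where $T$ is the localization functor. On each layer of the degree filtration, a truncation of $\nu$ is exact and has a section functor, so there the argument of \cite{glx} applies as it stands.

The main new ingredient is Proposition \ref{socle}, which replaces noetherianity. For a simple functor $L$, all nonzero generic submodules of $A\otimes L$ contain the value of $L$ on one fixed isotropic subspace; this is modelled on the classical construction of harmonic tensors. Our elimination arguments follow Draisma \cite{draisma} and the shift theorems of \cite{bdes, bds}. The resolutions by shifts follow Nagpal \cite{nagpal} and Snowden \cite{snowden}, and the use of injectivity in bounded degree appears in \cite{gan-ax}. We prove the versions that we need.

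Section \ref{preliminaries} treats shifts and the Nakayama functor. Section \ref{main result} proves (2) and (3), together with a special case of (1). The general case of (1) is deduced in Section \ref{question}.

\section{Preliminaries} \label{preliminaries}

\subsection{Notations}
Let $k$ be an infinite field. Let $\Pol_d$ be the category of homogeneous strict polynomial functors of degree $d$ on finite-dimensional $k$-spaces, with values of any dimension. The objects of $\Pol$ are the sums $W=\bigoplus_{d\geqslant 0} W_d$ with $W_d\in\Pol_d$. We use the following standard facts \cite{donkin, fs, green}.
\begin{itemize}
\item[(P1)] Evaluation at $k^d$ identifies $\Pol_d$ with the category of modules over the Schur algebra $S(d,d)$. This algebra is finite-dimensional and has finite global dimension. Its simple modules are absolutely simple and are indexed by the partitions of $d$.
\item[(P2)] The tensor products $\Gamma^\lambda$ of divided powers, with $\lambda$ a partition, are finite length projective generators of $\Pol$.
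\item[(P3)] If $q$ is a power of $\operatorname{char}k>0$, then the Frobenius twist $W\mapsto W^{(q)}$ is exact and preserves simplicity. In characteristic zero we allow only $q=1$.
\end{itemize}
Absolute simplicity will be used in the following form.
\begin{itemize}
\item[(P4)] Let $L$ be simple, let $F\supseteq k$ be a field, and let $0\neq w\in F\otimes L(U)$. Then the elements $L(\psi)w$, for $\psi\in\Hom_k(U,V)$, span $F\otimes L(V)$.
\end{itemize}
The \emph{type} of a finite length functor $W$ is the sequence of the lengths of the $W_d$. Two types are compared at the largest $d$ where they differ. This is a well-ordering.

A \emph{GL-algebra} is a commutative algebra $A$ in $\Pol$, and an \emph{$A$-module} is a module object in $\Pol$. We call $A$ a \emph{GL-domain} if every $A(V)$ is a domain, and \emph{finitely generated} if it is generated by a subfunctor of finite length. A module is \emph{generated by} $W$ if it is a quotient of $A\otimes W$. It is \emph{finitely generated} if $W$ can be taken of finite length.

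Let $A$ be a GL-domain. Put $M_\infty=\bigcup_n M(k^n)$, $K=\Frac A_\infty$ and $G=\bigcup_n\GL_n(k)$. A module $M$ is \emph{torsion} if $K\otimes_{A_\infty}M_\infty=0$. Let $A\Gen$ be the quotient of the category of all $A$-modules by the torsion modules, let $T$ be the localization functor, and let $A\gen$ be the full subcategory of objects of finite length.

Since $k$ is infinite, the subfunctors of $M$ correspond to the $G$-stable subspaces of $M_\infty$. Hence the subobjects of $TM$ correspond to the $G$-stable $K$-subspaces of $K\otimes_{A_\infty}M_\infty$. We write $\ell(M)$ for the length of $TM$.

Suppose that $A_0$ is a field $F$. Then $A$ and its modules extend uniquely to strict polynomial functors over $F$, and the submodules do not change. In this case we take $F$ as the ground field.

\subsection{Shifts}
In this subsection $A$ is any GL-domain. Put $(\Sh^mM)(V)=M(k^m\oplus V)$, graded by the degree in $V$. If $W$ is homogeneous of degree $d$, then $\Sh^mW$ is the direct sum of $W$ and of functors of smaller degree.

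For $0\neq h\in A(k^m)$, put $M_h=(\Sh^mM)[1/h]$; this is a module over the GL-domain $A_h$. Performing this operation twice gives an operation of the same kind. Inverting all nonzero elements of $A(k^m)$ gives a module $M^{[m]}$ over a GL-domain $A^{[m]}$, whose ground field is $\Frac A(k^m)$. These operations do not change the vector space $K\otimes_{A_\infty}M_\infty$, and they only restrict the action of $G$ to a subgroup. Therefore
\begin{equation}\label{shift length}
\ell(M)\leqslant \ell(M^{[m]}).
\end{equation}

Let $\psi:k^m\to V$ be linear and let $z\in M_d(k^m)$. The image of $z$ under $(\id,\psi):k^m\to k^m\oplus V$ has components of $V$-degree $0,\dots,d$. The first of these is $z$ and the last is $M(\psi)z$.

\begin{lemma}\label{drop}
Let $W$ have finite length and degree $d$, and let $L=W/W'$ be simple of degree $d$. Let $N\subseteq A\otimes W$ be a submodule not contained in $A\otimes W'$, and put $M=(A\otimes W)/N$. Then, for some $m$ and some nonzero $h\in A(k^m)$, the module $M_h$ is generated by
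\[
W''=\Sh^m(W')+(\Sh^mW)_{<d}.
\]
The type of $W''$ is smaller than that of $W$. If $W=L$, then $W''$ has degree less than $d$.
\end{lemma}

\begin{proof}
Choose $w\in N(k^m)$ whose image $\sum a_i\otimes w_i$ in $A(k^m)\otimes L(k^m)$ is nonzero. We have $(\Sh^mW)/W''=L$. Let $\overline N$ be the image of $\Sh^mN$ in $(\Sh^mA)\otimes L$. Applying $(\id,\psi)$ to $w$ and taking the component of degree $d$, we get
\[
\sum a_i\otimes L(\psi)w_i\in\overline N(V)\qquad\text{for all }\psi:k^m\to V.
\]
Apply (P4) with $F=\Frac A(k^m)$ and $V=k^d$, and clear denominators. This gives $h\neq0$ with $h\otimes L(k^d)\subseteq\overline N(k^d)$. As $L(k^d)$ generates $L$, we obtain $\overline N[1/h]=A_h\otimes L$. So $W''$ generates $M_h$. The remaining claims hold because $W''_d=W'_d$.
\end{proof}

\begin{proposition}\label{freeness}
Let $M$ be finitely generated in degrees at most $d$. Then, for some $m$ and some nonzero $h\in A(k^m)$, the module $M_h$ has a finite filtration with quotients $A_h\otimes L_i$, where the $L_i$ are simple of degree at most $d$.
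\end{proposition}

\begin{proof}
Write $M=(A\otimes W)/N$. We use induction on the type of $W$, for all GL-domains at once. The case $W=0$ is trivial. Otherwise choose a simple quotient $L=W/W'$ of top degree. If $N\not\subseteq A\otimes W'$, apply the induction hypothesis to the module given by Lemma \ref{drop}. If $N\subseteq A\otimes W'$, then $M$ is an extension of $A\otimes L$ by $(A\otimes W')/N$. Apply the induction hypothesis to the latter, and filter $(A\otimes L)_h$ by a composition series of $\Sh^mL$.
\end{proof}

\subsection{The Nakayama functor}\label{nakayama}
In this subsection $A=\Sym(E)$, with $E$ of finite length and $E(0)=0$. The functor $A\otimes-$ is exact and left adjoint to the forgetful functor, so
\begin{equation}\label{adjunction}
\Ext^i_A(A\otimes W,M)=\Ext^i_\Pol(W,M).
\end{equation}
The modules $P_\lambda=A\otimes\Gamma^\lambda$ are finitely generated projective generators. Hence $A$-modules are the same as contravariant $k$-linear functors on the full subcategory formed by the $P_\lambda$. The space $\Hom_A(P_\mu,P_\lambda)$ is finite-dimensional, and it vanishes unless $|\lambda|\leqslant|\mu|$. These are the analogues of the hom-finite and inwards finite conditions of \cite{glx}.

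We call $M$ \emph{finite-dimensional} if $\bigoplus_\lambda\Hom_A(P_\lambda,M)$ is finite-dimensional; equivalently, $M$ has finite length in $\Pol$. Let $A\fdmod$ be the category of such modules, and $A\fdinj$ the subcategory of its injective objects. Let $A\proj$ be the category of finitely generated projective modules. Write $D=\Hom_k(-,k)$.

\begin{definition}
The \emph{Nakayama functor} $\nu$ sends a finitely generated module $M$ to the finite-dimensional module determined by
\[
\Hom_A(P_\lambda,\nu M)=D\Hom_A(M,P_\lambda).
\]
\end{definition}

\begin{lemma}\label{proj inj}
The functor $\nu$ restricts to an equivalence $A\proj\to A\fdinj$. Every object of $A\fdmod$ has a finite resolution by objects of $A\fdinj$.
\end{lemma}

\begin{proof}
For $P\in A\proj$ we have $\Hom_A(M,\nu P)=D\Hom_A(P,M)$. Indeed, this holds for $M=P_\lambda$, and both sides turn colimits into limits. So $\nu P$ is injective among all modules, and
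\[
\Hom_A(\nu P,\nu P')=D\Hom_A(P',\nu P)=\Hom_A(P,P').
\]
The same formula shows that every finite-dimensional module embeds in some $\nu P$. As idempotents split in $A\proj$, the first claim follows.

Let $U$ be finite-dimensional and concentrated in degrees at most $n$. Let $g$ bound the global dimensions of $\Pol_0,\dots,\Pol_n$. A simple object of $A\fdmod$ is a simple functor $L$ killed by $A_+$, and it has the Koszul resolution $A\otimes\bigwedge^jE\otimes L$. The functor $\bigwedge^jE\otimes L$ lives in degrees at least $j$. So \eqref{adjunction} gives $\Ext^i_A(L,U)=0$ for $i>n+g$. In a resolution of $U$ by objects of $A\fdinj$, the $(n+g)$-th cosyzygy $U'$ therefore satisfies $\Ext^1_A(L,U')=0$ for all $L$. Hence $U'\in A\fdinj$.
\end{proof}

The functor $\nu$ need not be exact. For $E=0$ it is the Nakayama functor of the Schur algebras, which are not all self-injective in positive characteristic. This is why derived categories appear in Theorem \ref{main}.

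\section{Main result}\label{main result}

\subsection{Finite length}
For later use we work with a class of algebras slightly larger than the algebras $\Sym(E)$.

\begin{definition}
A GL-algebra $A$ over $k$ is \emph{regular} if every $A(V)$ is a polynomial $k$-algebra on finitely many homogeneous elements of positive degree.
\end{definition}

Let $A$ be regular and let $V=V_1\oplus\dots\oplus V_r$. Lift a multihomogeneous basis of $A(V)_+/A(V)_+^2$ to multihomogeneous elements of $A(V)$. These are polynomial generators of $A(V)$, and those of degree zero in $V_r$ are polynomial generators of $A(V_1\oplus\dots\oplus V_{r-1})$. In particular, $A(k^m\oplus V)$ is a polynomial ring over $A(k^m)$. So $A^{[m]}$ is regular over its ground field, and the quotient of $\Sh^mA$ by the ideal generated by $A(k^m)_+$ is regular over $k$.

Let $\Omega\supseteq k$ be algebraically closed, and extend all functors to $\Omega$-spaces. For such a space $S$, let $X(S)$ be the affine space of $\Omega$-algebra maps $A(S)\to\Omega$. Its origin $0$ is the augmentation. A linear map $\varphi:S\to S'$ induces $\varphi^*:X(S')\to X(S)$. A point of $X(\Omega^n)$ is \emph{generic over $k$} if it is injective on $A(k^n)$.

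\begin{lemma}\label{universal}
Let $A$ be regular, let $\delta=\dim X(\Omega^m)$, and let $n\geqslant m+\delta$. If $z\in X(\Omega^n)$ is generic over $k$, then the map
\[
\Hom(\Omega^m,\Omega^n)\to X(\Omega^m),\qquad \varphi\mapsto\varphi^*z,
\]
is surjective, and its fiber over $0$ contains an injective $\varphi$.
\end{lemma}

\begin{proof}
Consider the closed set $Z=\{(\varphi,z'):\varphi^*z'=0\}$ in $\Hom(\Omega^m,\Omega^n)\times X(\Omega^n)$. It is defined over $k$. For injective $\varphi$, the condition on $z'$ has codimension $\delta$. The non-injective $\varphi$ form a closed set of codimension at least $n-m+1>\delta$. So $Z$ has codimension at least $\delta$, and so does its fiber $Z_z$ over the generic point $z$.

The map in the statement is given by $\delta$ homogeneous polynomials of positive degree, and $Z_z$ is their zero set. Hence $Z_z$ has codimension exactly $\delta$, and it contains an injective $\varphi$. Choose a linear subspace of dimension $\delta$ which meets $Z_z$ only at the origin. By homogeneity, the restriction of our map to this subspace is finite. It is therefore surjective.
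\end{proof}

\begin{proposition}\label{socle}
Let $A$ be regular and let $L$ be a simple functor. Then $T(A\otimes L)$ has a smallest nonzero subobject $S_L$.
\end{proposition}

\begin{proof}
Let $d$ be the degree of $L$. The case $d=0$ is clear, so let $d\geqslant1$. Let $\Omega$ be an algebraic closure of $K$, and let $x_n\in X(\Omega^n)$ be the point given by the inclusion $A(k^n)\subseteq\Omega$.

For a submodule $N\subseteq A\otimes L$, let $\overline N$ be the $\Omega$-span of $N_\infty$ in $\Omega\otimes L_\infty$. For $w\in N(k^m)$ and $y\in X(\Omega^m)$, evaluating the coefficients of $w$ at $y$ gives $w(y)\in L(\Omega^m)$. Since $N$ is a subfunctor,
\begin{equation}\label{push}
L(\varphi)\big(w(\varphi^*x_n)\big)\in\overline N\qquad\text{for every }\varphi\in\Hom(\Omega^m,\Omega^n).
\end{equation}

Fix a large $r$, and let $k'$ be the algebraic closure of $\Frac A(k^r)$ in $\Omega$. By Lemma \ref{universal} there is an injective map $\varphi_0:\Omega^d\to\Omega^r$, defined over $k'$, with $\varphi_0^*x_r=0$. We will prove that
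\begin{equation}\label{isotropic}
L(\varphi_0)L(\Omega^d)\subseteq\overline N\qquad\text{for every }N\neq0.
\end{equation}
The left side is nonzero and does not depend on $N$. Extension of scalars from $K$ to $\Omega$ commutes with arbitrary intersections of subspaces. So \eqref{isotropic} shows that the nonzero $G$-stable subspaces of $K\otimes L_\infty$ have nonzero intersection, as required.

Let $A'$ be the regular GL-algebra over $k'$ obtained from $\Sh^d(k'\otimes A)$ by killing $A(k^d)_+$. Its space of points $X'(S)$ consists of the points of $X(\Omega^d\oplus S)$ which restrict to $0$ on $\Omega^d$. For each $n$, put
\[
z_n=(\varphi_0\oplus\id)^*x_{r+n}\in X'(\Omega^n).
\]
We claim that $z_n$ is generic over $k'$. Write $k'^r=U\oplus U'$, where $U$ is the image of $\varphi_0$, and choose multihomogeneous polynomial generators for the value of $k'\otimes A$ on $U\oplus U'\oplus k'^n$. The point $x_{r+n}$ sends the generators of positive degree in $k'^n$ to elements which are algebraically independent over $k'$, because $A(k^{r+n})$ is a polynomial ring over $A(k^r)$ and $k'$ is algebraic over $\Frac A(k^r)$. Among these generators, those of degree zero in $U'$ are polynomial generators of $A'(k'^n)$. This proves the claim.

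Now let $0\neq w\in N(k^m)$, and choose $y\in X(\Omega^m)$ with $w(y)\neq0$. Let $\pi:\Omega^d\oplus\Omega^m\to\Omega^m$ be the projection, so that $\pi^*y\in X'(\Omega^m)$. By Lemma \ref{universal} applied to $A'$, for large $n$ there is a map $\iota:\Omega^m\to\Omega^n$ with $(\id\oplus\iota)^*z_n=\pi^*y$. For any $\psi:\Omega^m\to\Omega^d$ and $t\in\Omega$, the map $\varphi=(t\varphi_0\psi,\iota):\Omega^m\to\Omega^r\oplus\Omega^n$ then satisfies
\[
\varphi^*x_{r+n}=(t\psi,\id)^*\pi^*y=y.
\]
By \eqref{push}, $L(\varphi)w(y)\in\overline N$ for all $t$. The coefficient of $t^d$ in this polynomial is $L(\varphi_0)L(\psi)w(y)$, so this element lies in $\overline N$. By (P4), the elements $L(\psi)w(y)$ span $L(\Omega^d)$. This proves \eqref{isotropic}.
\end{proof}

\begin{corollary}\label{regular length}
If $A$ is regular, then $\ell(M)<\infty$ for every finitely generated $A$-module $M$.
\end{corollary}

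\begin{proof}
We use induction on the degree $d$ in which $M$ is generated, for all infinite fields and all regular algebras at once, starting from $M=0$ when $d<0$. It suffices to treat $A\otimes L$ with $L$ simple of degree $d$. Choose $N\subseteq A\otimes L$ with $TN=S_L$, and put $Q=(A\otimes L)/N$. By Lemma \ref{drop}, some $Q^{[m]}$ is finitely generated in degrees less than $d$ over the regular algebra $A^{[m]}$. So $\ell(Q)<\infty$ by \eqref{shift length} and induction. As $S_L$ is simple, $\ell(A\otimes L)=\ell(Q)+1$.
\end{proof}

\subsection{Resolutions of generic modules}
{\bf For the rest of this section, $A=\Sym(E)$ is as in Section \ref{nakayama}.}

By Corollary \ref{regular length}, every object of $A\Gen$ is the union of its finite length subobjects, and $A\gen$ consists of the objects $TM$ with $M$ finitely generated. In particular, any epimorphism onto an object of $A\gen$ remains an epimorphism on some subobject of finite length. By the dual of \cite[Theorem 13.2.8]{ks}, this implies that $D^b(A\gen)\to D^b(A\Gen)$ is fully faithful. So Ext groups may be computed in either category.

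Let $0\neq h\in A(k^m)$, and choose $y\in E(k^m)^*$ with $h(y)\neq0$. The space $E(k^m\oplus V)$ is the direct sum of $E(k^m)$, of $E(V)$, and of the terms of positive degree in both variables. Map these to $A(V)$ by $y$, by the inclusion, and by zero, respectively. This defines a map of GL-algebras
\[
\sigma_y:A_h\to A,
\]
which is a retraction of the natural map $A\to A_h$.

\begin{lemma}\label{ext}
For every module $M$, every $W\in\Pol$ and every $i$, the natural map
\[
\Ext^i_A(M,A\otimes W)\to\Ext^i_{A\Gen}(TM,T(A\otimes W))
\]
is bijective.
\end{lemma}

\begin{proof}
Put $P=A\otimes W$, and let $N$ be a finitely generated torsion module. We first show that $\Ext^i_A(N,P)=0$ for all $i\geqslant0$. By Proposition \ref{freeness}, $N_h=0$ for some $h$. Regard $\Phi:M\mapsto M_h$ as an exact endofunctor of the category of $A$-modules, with the natural map $\eta:\id\to\Phi$. The map $\eta_P$ has a retraction, given by $\sigma_y$ and the projection $\Sh^mW\to W$. For $\xi\in\Ext^i_A(N,P)$ we have $\eta_P\circ\xi=\Phi(\xi)\circ\eta_N=0$. Hence $\xi=0$.

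In particular $P$ is torsion-free, and so is its injective hull $I$. The vanishing just proved then passes to $I/P$. Repeating this, we resolve $P$ by torsion-free injectives. For a torsion-free injective $I$, the object $TI$ is injective and $\Hom_A(M,I)=\Hom(TM,TI)$, by \cite[III.3]{gabriel}. The lemma follows.
\end{proof}

\begin{lemma}\label{embed}
Let $M$ be finitely generated, and suppose that $M_h$ has a filtration with quotients $A_h\otimes L_1,\dots,A_h\otimes L_s$. Then there is a map $\eta:M\to M'$ with torsion kernel, where $M'$ has a filtration with quotients $A\otimes L_1,\dots,A\otimes L_s$. If $M$ is generated in degrees at most $d$, then the cokernel of $\eta$ is generated in degrees less than $d$.
\end{lemma}

\begin{proof}
Let $M'$ be the base change of $M_h$ along $\sigma_y$, and let $\eta$ be the natural map. The quotients $A_h\otimes L_i$ are flat, so $M'$ has the stated filtration. The construction is right exact, and for $M=A\otimes W$ it gives the inclusion $A\otimes W\to A\otimes\Sh^mW$. This proves the claim about the cokernel.

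For the kernel, let $n\geqslant m$ and $K_n=\Frac A(k^n)$. It suffices to show that $K_n\otimes\eta(k^n)$ is injective. Define $\theta:A(k^m\oplus k^n)\to K_n[t]$ on generators as follows. It sends $e\in E_j(k^m)$ to $t^jy(e)$, it is the inclusion on $E(k^n)$, and it kills the mixed terms. Let $h'\in A(k^n)$ be the copy of $h$ on the first $m$ coordinates of $k^n$. The module $M(k^m\oplus k^n)$ becomes free of finite rank after inverting $h$, hence by symmetry also after inverting $h'$. As $\theta(h')$ is a unit,
\[
\alpha:K_n[t]\otimes_{A(k^n)}M(k^n)\longrightarrow K_n[t]\otimes_\theta M(k^m\oplus k^n)
\]
is a map of free $K_n[t]$-modules of finite rank.

At $t=0$, the projection $k^m\oplus k^n\to k^n$ provides a left inverse of $\alpha$. So some maximal minor of $\alpha$ is nonzero, and $\alpha$ is injective at some $t=c\in k^\times$. The automorphism $(c\cdot\id)\oplus\id$ of $k^m\oplus k^n$ identifies the specializations of $\alpha$ at $t=c$ and at $t=1$. The latter is $K_n\otimes\eta(k^n)$.
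\end{proof}

Let $\cT_d$ be the triangulated subcategory of $D^b(A\gen)$ generated by the objects $T(A\otimes W)$, with $W$ of finite length and degree at most $d$. Put $\cT_{-1}=0$.

\begin{corollary}\label{generate}
\begin{enumerate}
\item If $M$ is finitely generated in degrees at most $d$, then $TM\in\cT_d$.
\item Let $L$ be simple of degree $d$, and put $Q_L=T(A\otimes L)/S_L$. Then $Q_L\in\cT_{d-1}$. Moreover, $Q_L$ embeds in an iterated extension of objects $T(A\otimes L')$, with $L'$ simple of degree less than $d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Proposition \ref{freeness} and Lemma \ref{embed} by induction on $d$. For (2), write $Q_L=TQ$ with $Q$ a proper quotient of $A\otimes L$. By Lemma \ref{drop} and Proposition \ref{freeness}, we can apply Lemma \ref{embed} to $Q$ with all $L_i$ of degree less than $d$. The resulting module $Q'$ and the cokernel of $Q\to Q'$ are generated in degrees less than $d$. Now use (1).
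\end{proof}

\subsection{An equivalence of derived categories}

\begin{theorem}\label{main}
Let $k$ be an infinite field, and let $A=\Sym(E)$ with $E$ of finite length and $E(0)=0$. Then there is an equivalence of triangulated categories
\[
D^b(A\gen)\xrightarrow{\quad\sim\quad}D^b(A\fdmod)
\]
which sends $TP$ to $\nu P$ for every $P\in A\proj$.
\end{theorem}

\begin{proof}
Let $P,P'\in A\proj$. By Lemma \ref{ext}, we have $\Hom(TP,TP')=\Hom_A(P,P')$ and $\Ext^i(TP,TP')=0$ for $i>0$. By induction on the length of complexes, $T:K^b(A\proj)\to D^b(A\gen)$ is fully faithful. Its essential image is therefore a triangulated subcategory. This image contains $T(A\otimes W)$ for every $W$ of finite length, since $W$ has a finite projective resolution by (P1). By Corollary \ref{generate}(1), it contains all of $A\gen$. So $T$ is an equivalence.

By Lemma \ref{proj inj}, both $\nu:K^b(A\proj)\to K^b(A\fdinj)$ and the natural functor $K^b(A\fdinj)\to D^b(A\fdmod)$ are equivalences. Composing gives the theorem.
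\end{proof}

In particular, $\bigoplus_i\Ext^i(M,N)$ is finite-dimensional for all $M,N\in A\gen$.

\subsection{Observations on simple objects}
Let $\cA_d$ be the Serre subcategory of $A\gen$ generated by the objects $T(A\otimes W)$, with $W$ of finite length and degree at most $d$. Let $\Pol_d^{\mathrm f}$ be the category of finite length objects of $\Pol_d$.

We use Gabriel's criterion \cite[Proposition III.2.5]{gabriel}: if an exact functor $F:\cA\to\mathcal B$ of abelian categories has a right adjoint, and the counit is an isomorphism, then $F$ induces an equivalence $\cA/\ker F\to\mathcal B$.

\begin{theorem}\label{layers}
The map $L\mapsto S_L$ is a bijection from the isomorphism classes of simple functors to those of simple objects of $A\gen$. For each $d$, the functor $W\mapsto T(A\otimes W)$ from $\Pol_d^{\mathrm f}$ to $\cA_d$ has an exact left adjoint $\nu_d$, which induces an equivalence
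\[
\cA_d/\cA_{d-1}\xrightarrow{\quad\sim\quad}\Pol_d^{\mathrm f}.
\]
\end{theorem}

\begin{proof}
By Proposition \ref{freeness} and Lemma \ref{embed}, a simple object embeds in some $T(A\otimes L)$, so it is isomorphic to $S_L$.

Let $W\in\Pol_d^{\mathrm f}$. By Lemma \ref{ext} and \eqref{adjunction}, there are no nonzero maps from objects of $\cT_{d-1}$ to shifts of $T(A\otimes W)$. If $L$ is simple of degree at most $d$, then $Q_L\in\cT_{d-1}$ by Corollary \ref{generate}(2). Hence
\begin{equation}\label{simple ext}
\Ext^i(S_L,T(A\otimes W))=\Ext^i_\Pol(L,A\otimes W)=\Ext^i_\Pol(L,W).
\end{equation}
If $S_L\cong S_{L'}$ and $\deg L\leqslant\deg L'$, then taking $W=L'$ and $i=0$ gives $L\cong L'$. This proves the first claim. By Corollary \ref{generate}(2) and induction, $\cA_d$ consists of the objects whose composition factors are of the form $S_L$ with $\deg L\leqslant d$.

For $M\in\cA_d$, the functor $W\mapsto\Hom(M,T(A\otimes W))$ on $\Pol_d^{\mathrm f}$ is left exact, and it has finite-dimensional values by \eqref{simple ext}. As $\Pol_d^{\mathrm f}$ is the category of finite-dimensional modules over a finite-dimensional algebra, this functor is represented by an object $\nu_dM$.

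If $I\in\Pol_d^{\mathrm f}$ is injective, then $T(A\otimes I)$ is injective in $\cA_d$ by \eqref{simple ext}. So $\nu_d$ is exact. By Lemma \ref{ext}, the functor $W\mapsto T(A\otimes W)$ is fully faithful on $\Pol_d^{\mathrm f}$, so the counit is an isomorphism. Finally, \eqref{simple ext} gives $\nu_dS_L=L$ if $\deg L=d$, and $\nu_dS_L=0$ if $\deg L<d$. Thus $\ker\nu_d=\cA_{d-1}$, and Gabriel's criterion applies.
\end{proof}

\section{On an open question of Ganapathy}\label{question}

The problem left open in \cite[Section 1]{gan-ax} can be stated as follows.

\medskip
{\bf Question:} In positive characteristic, is the generic category of a finitely generated GL-algebra such as $\Sym(E)$ locally noetherian? Is it locally artinian?
\medskip

Corollary \ref{regular length} answers both parts for $\Sym(E)$. To reach all finitely generated GL-domains, we show that such an algebra is, after a shift, purely inseparable over a regular one. This is a ring-theoretic variant of the shift theorem of \cite{bds}, and the elimination step in the proof is due to Draisma \cite{draisma}. As in (P3), $q$ denotes a power of the characteristic, and $q=1$ in characteristic zero.

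\begin{proposition}\label{inseparable}
Let $B$ be a finitely generated GL-domain with $B_0=k$. Then there are integers $m$ and $q$, and a GL-subalgebra $C\subseteq B^{[m]}$, such that $C$ is regular over $\Frac B(k^m)$ and contains the $q$-th power of every element of $B^{[m]}$.
\end{proposition}

\begin{proof}
Let $E\subseteq B_+$ be a generating subfunctor of finite length. We use induction on the type of $E$, for all infinite ground fields at once. The case $E=0$ is trivial. Let $L=E/E'$ be a simple quotient of top degree $d$, and let $B'$ be the subalgebra generated by $E'$. For each $V$, choose lifts $z_1,\dots,z_s\in E_d(V)$ of a basis of $L(V)$. Then $B(V)=B'(V)[z_1,\dots,z_s]$.

\smallskip
\emph{Case 1: for every $V$, the $z_i$ are algebraically independent over $B'(V)$.} This condition does not depend on the choice of the $z_i$. Apply the induction hypothesis to $B'$, obtaining $m$, $q$ and $C'$. Put $F'=\Frac B'(k^m)$ and $F=\Frac B(k^m)$. Choose the lifts for $k^m\oplus V$ to be bihomogeneous, and let $z_i^+$ be those of positive degree in $V$. Then $B^{[m]}(V)$ is the polynomial ring on the $z_i^+$ over $F\otimes_{F'}B'^{[m]}(V)$.

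Let $C$ be the $F$-subalgebra generated by $C'$ and by the $q$-th powers of the elements of $\Sh^mE$. It is a GL-subalgebra, and it contains all $q$-th powers. The $q$-th powers of the elements of $\Sh^mE'$ already lie in $C'$. So $C(V)$ is the polynomial ring on the $(z_i^+)^q$ over $F\otimes_{F'}C'(V)$. Hence $C$ is regular.

\smallskip
\emph{Case 2: for some $V=k^m$, there is a nonzero $f\in B'(k^m)[Z_1,\dots,Z_s]$ with $f(z)=0$.} Choose $f$ of least total degree, and write $f=g(Z_1^q,\dots,Z_s^q)$ with $q$ as large as possible. Then some partial derivative $\partial_ig$ is nonzero. By the minimality of $f$, the elements
\[
h_i=(\partial_ig)(z_1^q,\dots,z_s^q)\in B(k^m)
\]
are not all zero.

Put $F=\Frac B(k^m)$, and let $B''\subseteq B^{[m]}$ be the $F$-subalgebra generated by $\Sh^m(E')+(\Sh^mE)_{<d}$. It is a GL-domain over $F$, generated by a functor of smaller type than $E$.

Let $\psi:k^m\to V$ be linear, and apply $B((\id,\psi))$ to the relation $f(z)=0$. The coefficients of $g$ are sent into $B''(V)$. The element $z_i^q$ is sent to $u_i+v_i^q$, where $v_i=E(\psi)z_i$ has degree $d$, and where $u_i\in B''(V)$ has constant term $z_i^q$. Expand in powers of the $v_i^q$ and take the component of degree $qd$. Terms of order at least two in the $v_i^q$ do not contribute, so we obtain
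\begin{equation}\label{elimination}
\sum_i h_i\,(E(\psi)z_i)^q\in B''(V).
\end{equation}
Taking $q$-th powers defines an $F$-linear map $F\otimes L^{(q)}(V)\to B^{[m]}(V)/B''(V)$. By \eqref{elimination}, it kills the image under every $L^{(q)}(\psi)$ of the nonzero element $\sum h_i\otimes z_i^{(q)}$. By (P3) and (P4), this map is zero. Since $B^{[m]}$ is generated by $B''$ and $E_d$, all $q$-th powers of elements of $B^{[m]}$ lie in $B''$.

Apply the induction hypothesis to $B''$, obtaining $m'$, $q'$ and $C''\subseteq B''^{[m']}$. The field $\widetilde F=\Frac B(k^{m+m'})$ is algebraic over the ground field of $C''$. So polynomial generators of $C''(V)$ remain algebraically independent over $\widetilde F$. Thus $C=\widetilde F\cdot C''$ is a regular GL-subalgebra of $B^{[m+m']}$, and it contains all $qq'$-th powers.
\end{proof}

\begin{theorem}\label{domain}
Let $B$ be a finitely generated GL-domain over an infinite field of any characteristic. Then $\ell(M)<\infty$ for every finitely generated $B$-module $M$. In particular, $B\Gen$ is both locally noetherian and locally artinian.
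\end{theorem}

\begin{proof}
By \eqref{shift length}, we may replace $B$ first by $B^{[0]}$ and then by the algebra $B^{[m]}$ of Proposition \ref{inseparable}, changing the ground field accordingly. So we may assume that $B$ has a regular GL-subalgebra $C$ which contains all $q$-th powers. It suffices to treat $M=B\otimes W$ with $W$ of finite length.

Put $K=\Frac B_\infty$ and $K'=\Frac C_\infty$. The map $a\mapsto a^q$ is a $G$-equivariant embedding of fields $K\to K'$. Extension of scalars along it sends $K\otimes W_\infty$ to $K'\otimes W^{(q)}_\infty$. It also sends a strict chain of $G$-stable subspaces to a strict chain of $G$-stable subspaces. Therefore
\[
\ell(B\otimes W)\leqslant\ell(C\otimes W^{(q)}),
\]
and the right side is finite by Corollary \ref{regular length}.
\end{proof}

Finite generation of $B$ cannot be omitted. If $B(V)=\Sym(V\oplus V\oplus\cdots)$, then the intersections of the kernels of the multiplication maps $B\otimes V\to B$ form an infinite descending chain in $B\Gen$.

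\end{document}
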